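\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Ls}{\Lambda_{\mathrm{sph}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Symmetry and symmetry breaking for normal conformal metrics with radial $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove symmetry theorems for normal solutions of
$$(-\Delta)^{\frac n2}u=Ke^{nu}\text{ in }\R^n,\qquad \Lambda:=\int_{\R^n}Ke^{nu}dx<\infty,$$
where $K\ge0$ is an \emph{arbitrary} radial function. Let $\Ls$ be the total $Q$-curvature of $S^n$. Then $u$ is radial if $\Lambda\le\frac{n-1}{n}\Ls$, and it is axially symmetric and monotone in the polar angle if $\Lambda\le2(\frac{n-1}{n})^2\Ls$. The first constant is optimal, and the second is optimal up to a factor $\frac{n-1}n$. In particular, for $n\ge4$ every solution of the Nirenberg problem of order $n$ on $S^n$ with non-negative rotationally symmetric curvature is $O(n-1)$-invariant.

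We also answer a question of Hyder and Martinazzi on $\Delta^2u=(1+|x|^p)e^{4u}$ in $\R^4$: the bound $\Lambda>4\pi^2p$ holds for all normal solutions if $p\le\frac{24}5$, and fails for every $p>8$.
\end{abstract}

\section{Introduction}

Let $n\ge3$, $\Ls:=(n-1)!|S^n|$ and $K\in L^\infty_{loc}(\R^n)$. The metric $e^{2u}|dx|^2$ has $Q$-curvature $K$ when
\begin{equation}\label{eqQ}
(-\Delta)^{\frac n2}u=Ke^{nu}\quad\text{in }\R^n.
\end{equation}
A solution is called \emph{normal} if $Ke^{nu}\in L^1(\R^n)$ and, for some $c\in\R$,
\begin{equation}\label{eqI}
u(x)=\frac{2}{\Ls}\int_{\R^n}\log\left(\frac{1+|x'|}{|x-x'|}\right)K(x')e^{nu(x')}dx'+c.
\end{equation}
We write $\Lambda:=\int_{\R^n}Ke^{nu}dx$ for its total curvature. Normal solutions appear as blow-up limits in curvature problems on closed manifolds. They also include, after stereographic projection, all solutions of the Nirenberg problem for the $Q$-curvature on $S^n$.

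We ask how much symmetry a normal solution inherits from a radial $K$. When $K$ is constant or radially decreasing one can move planes, see e.g. \cite{CK,Lin,Xu}. Otherwise this method in general does not start. In dimension $2$ the sphere covering inequality of Gui and Moradifam \cite{GM} replaces it when $\log K$ is subharmonic. In higher dimension the results that we know for increasing $K$ concern two explicit families. Gui, Hu, Li, Wei, Xie and Ye \cite{GHL}, building on \cite{GLWY}, classified the solutions with $K=(1+|x|^2)^{n(\la-1)}$ and $\Lambda=\la\Ls\le2\Ls$. Li, Li, Wei and Yang \cite{LLWY} proved by compactness that the normal solutions with $K=|x|^{n\gamma}$ are radial if $\gamma>0$ is small enough.

Our main result needs no monotonicity, convexity, regularity or growth condition on $K$, and no stability of $u$. Recall that $u$ is \emph{foliated Schwarz symmetric} if $u(x)=U(|x|,x\cdot e)$ for a unit vector $e$ and a function $U$ which is non-decreasing in its second variable.

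\begin{thm}\label{thm1}
Let $K\ge0$ be radial and let $u$ be a normal solution to \eqref{eqQ}.
\begin{itemize}
\item[(i)] If $\Lambda\le\frac{n-1}{n}\Ls$, then $u$ is radial.
\item[(ii)] If $\Lambda\le2\left(\frac{n-1}{n}\right)^2\Ls$, then $u$ is foliated Schwarz symmetric.
\end{itemize}
\end{thm}

A version for curvatures which are radial only in some of the variables is given in Theorem \ref{thmN}. The next result shows that the constant in (i) is optimal, and that the one in (ii) cannot be raised above $2\frac{n-1}{n}$, since an even foliated Schwarz symmetric function is radial.

\begin{thm}\label{thm2}
Let $j\in\{1,2\}$ and $\Lambda>j\frac{n-1}{n}\Ls$. Then there is a radial $K\in C^0_c(\R^n)$, $K\ge0$, for which \eqref{eqQ} has a non-radial normal solution with total curvature $\Lambda$. For $j=2$ this solution is even.
\end{thm}

For $n\ge4$ the range in Theorem \ref{thm1}(ii) contains the value $\Ls$. We therefore obtain an unconditional result for the Nirenberg problem
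\begin{equation}\label{Nir}
P_nw+(n-1)!=f(X_{n+1})e^{nw}\quad\text{on }S^n=\{X\in\R^{n+1}:|X|=1\},
\end{equation}
where $P_n$ is the conformally covariant operator of order $n$ of the round sphere.

\begin{thm}\label{thm3}
Let $f\ge0$ be bounded and let $w\in H^{n/2}(S^n)$ solve \eqref{Nir}.
\begin{itemize}
\item[(i)] If $n\ge4$, then after a rotation about the $X_{n+1}$-axis $w$ depends only on $(X_1,X_{n+1})$, and it is non-decreasing in $X_1$.
\item[(ii)] Let $n\ge3$ and let $f\in C^1([-1,1])$ be non-constant. If $(s-s_0)f'(s)$ does not change sign for some $s_0$, then $w$ depends only on $X_{n+1}$.
\end{itemize}
\end{thm}

By Theorem \ref{thm2} the dependence on $X_1$ in (i) does occur. For the scalar curvature, the analog of (ii) holds when $f$ has a single interior minimum \cite{Bia}. It fails when $f$ has a single interior maximum, and so does the analog of (i), as shown by the infinitely many non-radial solutions of Wei and Yan \cite{WY}.

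For monotone curvatures we obtain full symmetry in a larger range. The case of interest is that of increasing $K$.

\begin{thm}\label{thm4}
Let $K\ge0$ be radial, monotone in $|x|$ and not a.e. constant. Then every normal solution to \eqref{eqQ} with $\Lambda\le2\frac{n-1}{n+1}\Ls$ is radial.
\end{thm}

By the Pohozaev identity \eqref{poho2}, this applies to all normal solutions with $K=|x|^p$ or $K=1+|x|^p$ when $0<p\le n\frac{n-3}{n+1}$.

To prove these theorems we cut the curvature measure into intervals lying on the meridians of the spheres $\{|x|=r\}$, and slide each interval towards the equator. This is a form of continuous Steiner symmetrization \cite{Bro}, a tool applied to stationary states of aggregation-diffusion equations by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}. In their setting the motion is along parallel lines and always lowers the energy. Here it does not, and the main new point is a lower bound for the interaction of two intervals, Proposition \ref{propR}. It implies that intervals can be displaced to both sides of the equator only if the total curvature is large. The direction of the meridians is selected with the matrix of second moments, which is also used, in a different way, in \cite{GHL,GLWY}.

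\medskip

We now turn to the problem
\begin{equation}\label{eqp}
\Delta^2u=(1+|x|^p)e^{4u}\quad\text{in }\R^4,\qquad\Lambda=\int_{\R^4}(1+|x|^p)e^{4u}dx,
\end{equation}
where $p>0$ and $\Ls=16\pi^2$. Set $\Lambda_{*,p}:=(1+\frac p4)\frac{\Ls}{2}$. Hyder and Martinazzi \cite[Theorem 1.5]{HM} proved that a normal solution can only exist if
\begin{equation}\label{nece}
\max\{\Ls,\Lambda_{*,p}\}<\Lambda<2\Lambda_{*,p},
\end{equation}
and that a radial one exists if
\begin{equation}\label{suffi}
\max\left\{1,\frac p4\right\}\Ls<\Lambda<2\Lambda_{*,p}.
\end{equation}
They asked whether \eqref{suffi} is necessary when $p>4$, whether the solution is determined by $\Lambda$, and whether there is a least admissible $\Lambda$. Li and Wei \cite{LW} showed that \eqref{suffi} is necessary for \emph{radial} solutions, see also \cite{GH}. Without symmetry the answer depends on $p$.

\begin{thm}\label{thm5}
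For every $\Lambda$ as in \eqref{suffi}, Problem \eqref{eqp} has exactly one radial normal solution. Every normal solution with $\Lambda\le\frac65\Ls$ is radial. In particular, for $p\le\frac45$ all normal solutions are radial and determined by $\Lambda$, and for $p\le\frac{24}{5}$ a normal solution exists if and only if \eqref{suffi} holds.
\end{thm}

\begin{thm}\label{thm6}
Let $p>8$. Then Problem \eqref{eqp} has a normal solution, necessarily non-radial, for every $\Lambda\notin\Ls\N$ in the non-empty interval
\begin{equation}\label{range}
\Lambda_{*,p}+\dist(\Lambda_{*,p},\Ls\N)<\Lambda<\frac p4\Ls .
\end{equation}
\end{thm}

For $p=12,20,28,\dots$ the distance in \eqref{range} is zero. Hence all but finitely many values in \eqref{nece} are attained, and there is no least one.

Theorem \ref{thm6} also bears on volume comparison. A radial normal metric on $\R^4$ with $Q\ge6$ has volume at most $|S^4|$ \cite{LW}. Rescaling the solutions above so that $Q=6(1+|x|^p)$, and writing $\la=\Lambda/\Ls$, we get from \eqref{poho2} the volume $\frac4p\la(1+\frac p4-\la)|S^4|$. This exceeds $|S^4|$, and it can be made arbitrarily large.

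\medskip

\noindent\textbf{Open problem} We do not reach the optimal constant in Theorem \ref{thm1}(ii). Is it $2\frac{n-1}{n}$? If $K$ is replaced by the surface measure of $S^{n-1}$, this value becomes the sharp threshold of the rigidity theorems in \cite{GM,GHL}.

\medskip

\noindent\textbf{Open problem} Is every normal solution to \eqref{eqp} with $\Lambda\le2\Ls$ radial? This would give uniqueness for $\frac45<p\le4$ and the necessity of \eqref{suffi} for $\frac{24}5<p\le8$, which we leave open.

\section{Some preliminary results and comparison with reflections}\label{Sec2}

If $u$ is a normal solution, Jensen's inequality gives $e^{nu}\in L^s_{loc}$ for every $s<\infty$, as in \cite{BM}. Hence $u\in C^1(\R^n)$ and \eqref{eqI} can be differentiated under the integral sign.

\begin{lem}[Pohozaev identity]\label{lempoho}
Let $u$ be a normal solution with $K\in BV_{loc}(\R^n)$, and set $d\nu=Ke^{nu}dx$. For every $Z\in C^1_c(\R^n,\R^n)$ we have
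\begin{equation}\label{poho}
\int\dv Z\,d\nu+\int e^{nu}Z\cdot DK=\frac{n}{\Ls}\iint\frac{(Z(x)-Z(x'))\cdot(x-x')}{|x-x'|^2}d\nu(x)d\nu(x').
\end{equation}
\end{lem}

\begin{proof}
The left-hand side equals $-n\int Z\cdot\nabla u\,d\nu$. Insert $\nabla u(x)=-\frac2\Ls\int\frac{x-x'}{|x-x'|^2}d\nu(x')$ and symmetrize.
\end{proof}

For $K=|x|^p$ or $K=1+|x|^p$ we take $Z=x\zeta(x/L)$, where $\zeta$ is a cut-off function, and let $L\to\infty$. Dominated convergence gives
\begin{equation}\label{poho2}
\frac{\Lambda}{\Ls}(\Lambda-\Ls)=\frac pn\int_{\R^n}|x|^pe^{nu}dx.
\end{equation}

In the rest of this section we fix $1\le N\le n-1$ and write
$$x=(y,r\omega),\qquad y\in\R^{n-N-1},\quad r>0,\quad\omega\in S^N.$$
We assume that $K\ge0$ depends only on $(y,r)$, and that $u$ is a normal solution with $\Lambda>0$. (If $\Lambda=0$, then $u$ is constant.) The radial case is $N=n-1$. For $\xi\in S^N$ let $\sigma_\xi$ be the reflection in the boundary of the half-space $\Sigma_\xi:=\{\omega\cdot\xi>0\}$. We set
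\begin{equation}\label{defmu}
d\mu:=\frac{n}{N\Ls}Ke^{nu}dx,\qquad\kappa:=\mu(\R^n)=\frac{n\Lambda}{N\Ls},\qquad M(\xi):=\frac1\kappa\int(\omega\cdot\xi)^2d\mu .
\end{equation}
Thus $M$ is a positive definite quadratic form of trace $1$. All our symmetry results follow from the next proposition.

\begin{prop}\label{propkey}
Let $\xi\in S^N$.
\begin{itemize}
\item[(i)] If $\kappa\le1$, then $u=u\circ\sigma_\xi$.
\item[(ii)] If $\kappa(1+M(\xi))\le2$, then in $\Sigma_\xi$ the function $u-u\circ\sigma_\xi$ is everywhere positive, everywhere negative, or identically zero.
\end{itemize}
\end{prop}

\subsection{Decomposition into intervals}

Fix $\xi$. On $S^N\setminus\{\pm\xi\}$ we use the Mercator coordinates
$$\omega=\eta\sech a+\xi\tanh a,\qquad\eta\in S^N\cap\xi^\perp,\quad a\in\R,$$
in which $\sigma_\xi$ is the map $a\mapsto-a$. We call $\mm=(y,r,\eta)$ a \emph{meridian}. Then
$$d\mu=g_\mm(a)\,da\,d\mm,\qquad g_\mm(a):=e^{nu}\sech^Na,\qquad d\mm:=\frac{n}{N\Ls}Kr^Ndy\,dr\,d\eta .$$
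Each $g_\mm$ is continuous and positive, and tends to $0$ at $\pm\infty$.

For $0<t<g_\mm(a)$ let $I(\mm,a,t)$ be the component of $\{g_\mm>t\}$ containing $a$, regarded as an interval on $\mm$. Its endpoints are semicontinuous in $(\mm,a,t)$. Let $\pi$ be the image of the measure $|I(\mm,a,t)|^{-1}dt\,da\,d\mm$ under the map $(\mm,a,t)\mapsto I(\mm,a,t)$. The layer-cake formula gives
\begin{equation}\label{layer}
\int\phi\,d\mu=\int\left(\int_I\phi\,da\right)d\pi(I)\qquad\text{for }\phi\in L^1(\mu).
\end{equation}

To an interval $I=(\psi-\ell,\psi+\ell)$ we associate its center $\psi_I:=\psi$ and
\begin{equation}\label{defq}
B_I:=\tanh\psi,\qquad m_I(\delta):=1+\frac{\sinh^2\delta}{\cosh^2\psi},\qquad q_I:=\int_{-\ell}^{\ell}\frac{d\delta}{m_I(\delta)}.
\end{equation}
Since $\tanh(\psi+\delta)+\tanh(\psi-\delta)=2B_I/m_I(\delta)$ and $1\le m_I(\delta)\le\cosh^2\delta$, we have
\begin{equation}\label{qbounds}
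\int_I\tanh a\,da=q_IB_I,\qquad|I|\ge q_I\ge2\tanh\ell\ge\int_I\sech^2a\,da.
\end{equation}
The last inequality is strict if $\psi\ne0$.

If $x$ and $x'$ have coordinates $(\mm,a)$ and $(\mm',b)$, then
\begin{equation}\label{defD}
|x-x'|^2=\frac{2rr'D(a,b)}{\cosh a\cosh b},\qquad D(a,b):=H\cosh a\cosh b-\sinh a\sinh b-\gamma,
\end{equation}
where
$$\gamma=\eta\cdot\eta',\qquad H=\frac{|y-y'|^2+r^2+r'^2}{2rr'}=\cosh d,$$
and $d$ is the hyperbolic distance between $(y,r)$ and $(y',r')$ in the half-space $\{r>0\}$. For intervals $I$ on $\mm$ and $J$ on $\mm'$ we set
\begin{equation}\label{defR}
R(I,J):=\int_J\int_I\partial_a\log D(a,b)\,da\,db.
\end{equation}
As $\mu$ is absolutely continuous, $H>1$ for $\pi\otimes\pi$-a.e. pair $(I,J)$.

\begin{lem}\label{lembal}
For $\pi$-a.e. $I$ we have
\begin{equation}\label{balance}
\int R(I,J)\,d\pi(J)=(\kappa-1)q_IB_I .
\end{equation}
\end{lem}

\begin{proof}
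Let $I=(a_1,a_2)$ and let $x_1,x_2\in\R^n$ be its endpoints. By \eqref{qbounds}, $\log\frac{\cosh a_2}{\cosh a_1}=q_IB_I$. Using $g_\mm(a_1)=g_\mm(a_2)$, and then \eqref{eqI} and \eqref{defD}, we get
$$q_IB_I=\frac nN(u(x_2)-u(x_1))=\int\log\frac{|x_1-x'|^2}{|x_2-x'|^2}d\mu(x')=\kappa q_IB_I-\int\log\frac{D(a_2,b)}{D(a_1,b)}d\mu(x').$$
The integrals converge absolutely, and we conclude with \eqref{layer}.
\end{proof}

The function $K$ enters \eqref{balance} only through the positive measure $\pi$. This is why its shape plays no role. The following elementary inequalities will be proven in Section \ref{SecR}.

\begin{prop}\label{propR}
Let $H>1$, $|\gamma|\le1$, and let $I,J$ be bounded intervals.
\begin{itemize}
\item[(a)] If $\psi_I\ge\psi_J\ge0$, then $R(I,J)+R(J,I)\ge0$, strictly if $\psi_I>0$, and
$$R(I,J)\ge\frac12q_Iq_J(B_I-B_J).$$
\item[(b)] If $\psi_I\ge0\ge\psi_J$, then
$$R(I,J)\ge q_Iq_J\frac{HB_I-B_J}{H+1}.$$
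\end{itemize}
\end{prop}

\subsection{Proof of Proposition \ref{propkey}}

Given $\alpha_+,\alpha_->0$, we set
$$\beta_I:=\alpha_\pm B_I,\qquad v_I:=\alpha_\pm^2B_I\qquad\text{if }\pm\psi_I\ge0,$$
and $\Phi(I,J):=v_IR(I,J)+v_JR(J,I)$.

\begin{lem}\label{lemPhi}
For a.e. $(I,J)$ we have $\Phi(I,J)\ge\frac12q_Iq_J(\beta_I-\beta_J)^2$, with strict inequality if $\psi_I\psi_J>0$. Moreover
\begin{equation}\label{energy}
(\kappa-1)\int q_I\beta_I^2\,d\pi(I)=\frac12\iint\Phi\,d\pi\,d\pi .
\end{equation}
\end{lem}

\begin{proof}
The function $\Phi$ is symmetric, and $R(-I,-J)=-R(I,J)$. So there are only two cases to consider. If $\psi_I\ge\psi_J\ge0$, then
$$\Phi=\alpha_+^2(B_I-B_J)R(I,J)+\alpha_+^2B_J\big(R(I,J)+R(J,I)\big),$$
and we apply Proposition \ref{propR}(a). If $\psi_I>0>\psi_J$, we apply (b) to $(I,J)$ and to $(-J,-I)$:
\begin{align*}
\Phi&\ge\frac{q_Iq_J}{H+1}\left(H\beta_I^2+H\beta_J^2+(\alpha_+^2+\alpha_-^2)|B_IB_J|\right)\\
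&\ge\frac{q_Iq_J}{H+1}\left((H-1)(\beta_I^2+\beta_J^2)+(\beta_I-\beta_J)^2\right)\ge\frac12q_Iq_J(\beta_I-\beta_J)^2 .
\end{align*}

Formally, \eqref{energy} is the integral of \eqref{balance} against $v_I$. To justify this, notice that with $c=\omega\cdot\omega'$ we have
$$\big|\partial_a\log|x-x'|^2\big|\le\frac{\sqrt{1-c^2}}{H-c}\le\frac1{\sinh d}.$$
Therefore
\begin{equation}\label{kernel}
|\partial_a\log D|\le1+\min\left\{\frac1{\sinh d},\frac{2r}{|x-x'|}\right\}.
\end{equation}
Let $\zeta(y,r):=(1-\ve d_0(y,r))^+$, where $d_0$ is the hyperbolic distance from a fixed point. This function is constant on each meridian, and we denote its value on $I$ by $\zeta_I$. Since $\mu$ is finite with locally bounded density, \eqref{layer} and \eqref{kernel} show that $\zeta_IR(I,J)\in L^1(\pi\otimes\pi)$. Multiplying \eqref{balance} by $\zeta_Iv_I$ and integrating, we obtain
$$(\kappa-1)\int\zeta_Iq_I\beta_I^2\,d\pi=\frac12\iint\min\{\zeta_I,\zeta_J\}\Phi\,d\pi\,d\pi+\iint(\zeta_I-\zeta_J)^+v_IR(I,J)\,d\pi\,d\pi .$$
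As $|\zeta_I-\zeta_J|\le\ve d$, the modulus of the last term is at most
$$\sup|v|\iint\big(|\zeta(x)-\zeta(x')|+\ve\big)d\mu(x)d\mu(x')\xrightarrow{\ve\to0}0 .$$
The other two integrals converge monotonically, and \eqref{energy} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propkey} (completed)]
Assume first that $\psi_I\ge0$ for $\pi$-a.e. $I$. Such an interval contains $a>0$ whenever it contains $-a$. Hence $g_\mm(a)\ge g_\mm(-a)$ for a.e. $\mm$ and all $a>0$. This means that the integrand in
$$u(x)-u(\sigma_\xi x)=\frac{2}{\Ls}\int_{\Sigma_\xi}\log\left(\frac{|\sigma_\xi x-x'|}{|x-x'|}\right)K(x')\left(e^{nu(x')}-e^{nu(\sigma_\xi x')}\right)dx'$$
is non-negative for $x\in\Sigma_\xi$. The logarithm is positive, so either $u>u\circ\sigma_\xi$ in $\Sigma_\xi$ or $u\equiv u\circ\sigma_\xi$. If $\psi_I\le0$ a.e., the same holds with the inequality reversed.

If $\pi(\{\psi_I\ne0\})>0$, the right-hand side of \eqref{energy} is positive by Lemma \ref{lemPhi}, so $\kappa>1$. This proves (i).

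For (ii) it remains to exclude that both sets $\{\pm\psi_I>0\}$ have positive measure. If they do, we choose $\alpha_\pm$ so that $\int q_I\beta_I\,d\pi=0$. Lemma \ref{lemPhi} then gives
$$(\kappa-1)\int q_I\beta_I^2\,d\pi\ge\frac14\iint q_Iq_J(\beta_I-\beta_J)^2d\pi\,d\pi=\frac12\int q_I\,d\pi\int q_I\beta_I^2\,d\pi .$$
By \eqref{qbounds} and \eqref{layer} we infer
$$\kappa-1\ge\frac12\int q_I\,d\pi>\frac12\int\sech^2a\,d\mu=\frac\kappa2(1-M(\xi)).$$
This says that $\kappa(1+M(\xi))>2$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm3} and \ref{thm4}}

The passage from reflections to axial symmetry follows a familiar pattern, see e.g. \cite{Weth}. We shall use that the reflections $\sigma_\xi$, with $\xi$ in a non-empty open subset of the unit sphere of a Euclidean space $V$, generate $O(V)$. Indeed, the products $\sigma_\xi\sigma_{\xi_0}$ include all small rotations in the planes containing $\xi_0$, and these generate $SO(V)$.

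Theorem \ref{thm1} is the case $N=n-1$ of the following result.

\begin{thm}\label{thmN}
Let $1\le N\le n-1$, let $K=K(y,r)\ge0$ be as in Section \ref{Sec2}, and let $u$ be a normal solution to \eqref{eqQ}. If $\Lambda\le\frac Nn\Ls$, then $u$ depends only on $(y,r)$. If $\Lambda\le\frac{2N^2}{n(N+1)}\Ls$, then $u=U(y,r,\omega\cdot e)$ for some $e\in S^N$, with $U$ non-decreasing in the last variable.
\end{thm}

\begin{proof}
The first claim is Proposition \ref{propkey}(i). In the second one $\kappa\le\frac{2N}{N+1}$, so Proposition \ref{propkey}(ii) applies to every $\xi$ in the open set $\mathcal G:=\{M<\frac1N\}$. Let $\bar\omega:=\int\omega\,d\mu$. Since
$$\bar\omega\cdot\xi=\frac n{N\Ls}\int_{\Sigma_\xi}(\omega\cdot\xi)K\left(e^{nu}-e^{nu\circ\sigma_\xi}\right)dx,$$
for $\xi\in\mathcal G$ the function $u-u\circ\sigma_\xi$ has in $\Sigma_\xi$ the same sign (positive, negative or zero) as $\bar\omega\cdot\xi$.

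Choose $e\in S^N$ with $\bar\omega=|\bar\omega|e$. The trace of $M$ on the $N$-dimensional space $e^\perp$ is less than $1$, so $\mathcal G\cap e^\perp\ne\emptyset$. For $\xi$ in this set we have $u=u\circ\sigma_\xi$. Hence $u$ is $O(e^\perp)$-invariant, and we can write $u=\tilde U(y,r,\vartheta)$, where $\vartheta\in[0,\pi]$ is the angle between $\omega$ and $e$.

Fix $\xi\in\mathcal G\cap e^\perp$. For small $\ve>0$ the vector $\xi_\ve:=\xi\cos\ve+e\sin\ve$ lies in $\mathcal G$, and $\bar\omega\cdot\xi_\ve\ge0$. Thus $u\ge u\circ\sigma_{\xi_\ve}$ in $\Sigma_{\xi_\ve}$. At $\omega=e\cos\vartheta+\xi\sin\vartheta$ this reads
$$\tilde U(y,r,\vartheta)\ge\tilde U(y,r,\vartheta+2\ve)\qquad\text{for }0\le\vartheta\le\pi-2\ve,$$
which is the required monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Now $N=n-1$ and $\kappa\le\frac{2n}{n+1}$. Proposition \ref{propkey}(ii) applies on the set $\{M\le\frac1n\}$, which has non-empty interior in $S^{n-1}$ because $M$ has trace $1$. It suffices to show that $u=u\circ\sigma_\xi$ for $\xi$ in this set. Otherwise, up to replacing $\xi$ by $-\xi$, we have $u>u\circ\sigma_\xi$ in $\Sigma_\xi$, and hence
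\begin{equation}\label{bary}
b(r):=\int_{\partial B_r}(\omega\cdot\xi)e^{nu}d\sigma>0\qquad\text{for every }r>0 .
\end{equation}
Take $Z=\zeta(|x|/L)\xi$ in \eqref{poho}, where $\zeta\ge0$ is a cut-off function equal to $1$ on $[0,1]$. Since $|\nabla Z|\le C/L$, we obtain
$$\int_{(0,\infty)}\zeta(r/L)\,b(r)\,dK(r)=O(1/L)\qquad\text{as }L\to\infty .$$
This contradicts \eqref{bary}, because $dK$ is a non-zero measure of one sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The Green function of $P_n$ is $-\frac2\Ls\log|X-Y|$, up to an additive constant. If $\Pi$ is the stereographic projection from either pole, it follows that $u=w\circ\Pi^{-1}+\log\frac{2}{1+|x|^2}$ is a normal solution with radial curvature and $\Lambda=\Ls$. Part (i) follows from Theorem \ref{thm1}(ii), since $2(n-1)^2\ge n^2$ for $n\ge4$.

For (ii), notice that $2\frac{n-1}{n+1}\ge1$ for $n\ge3$. If $u$ is not radial, then \eqref{bary} holds for some $\xi$, as in the previous proof. We use \eqref{poho} with the same $Z$ for each of the two projections, and let $L\to\infty$. This gives the Kazdan--Warner identities
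$$\int_{S^n}f'(X_{n+1})(1\pm X_{n+1})(X\cdot\xi)e^{nw}dV=0 .$$
A linear combination of them is
$$\int_{S^n}f'(X_{n+1})(X_{n+1}-s_0)(X\cdot\xi)e^{nw}dV=0,$$
which contradicts \eqref{bary}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Set $\la=\Lambda/\Ls$. Let $\nu=g\,dx$ be a probability measure with continuous radial density supported in $\{1\le|x|\le1+\ve\}$. We minimize
$$\mathcal E(\phi):=\int\phi\log\phi\,d\nu+n\la\iint\log|x-x'|\,\phi(x)\phi(x')\,d\nu\,d\nu$$
among the functions $\phi\ge0$ which have average $1$ on a.e. sphere $\partial B_r$, and which are even if $j=2$. For all such $\phi$,
$$\int\log^+\frac{\delta}{|x-x'|}\,\phi(x')d\nu(x')\le\int\log^+\frac{\delta}{||x|-|x'||}\,d\nu(x')\xrightarrow{\delta\to0}0$$
uniformly in $x$. So the second term of $\mathcal E$ is bounded and weakly continuous in $L^1(\nu)$. The sublevels of the first term are weakly compact, hence a minimizer $\phi$ exists. The same estimate shows that
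$$u(x):=-2\la\int\log|x-x'|\,\phi(x')d\nu(x')$$
is continuous.

Let $A(r)$ be the average of $e^{nu}$ on $\partial B_r$. The function $\tilde\phi:=e^{nu}/A$ is admissible, and by the convexity of $\phi\log\phi$,
$$\mathcal E(\phi+s(\tilde\phi-\phi))\le\mathcal E(\phi)-s\int\phi\log(\phi/\tilde\phi)\,d\nu+O(s^2)\qquad\text{as }s\downarrow0 .$$
The integral is positive unless $\phi=\tilde\phi$. Therefore $\phi=\tilde\phi$, and $u$ is a normal solution with $K=\Lambda g/A$ and total curvature $\Lambda$. It is even if $j=2$.

If $u$ were radial we would have $\phi=1$, and $\mathcal E(1)\ge0$ because $\log|x|$ is subharmonic. On the other hand, a multiple of the characteristic function of the cone over one spherical cap of radius $\ve$ (over two antipodal caps if $j=2$) gives
$$\min\mathcal E\le\left(n-1-\frac{n\la}{j}\right)\log\frac1\ve+C.$$
This is negative for small $\ve$, so $u$ is not radial. \hfill$\square$

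\section{Proof of Theorem \ref{thm5}}

The symmetry statement is Theorem \ref{thm4} with $n=4$. The last two claims then follow from \eqref{nece}, \eqref{suffi} and the result of \cite{LW} recalled in the introduction. It remains to prove that a radial normal solution is determined by $\la:=\Lambda/\Ls$.

We use displacement convexity \cite{McC}, as done in \cite{LLWY} for $K=|x|^p$. The additional observation is that the two terms of $1+|x|^p$ should be transported separately.

Let $u$ be a radial normal solution. With $t=\log|x|$, $n_1=4$ and $n_2=4+p$, set
$$\rho_i(t):=\frac{|S^3|}{\Ls}e^{n_it+4u},\qquad\la_i:=\int_\R\rho_i\,dt .$$
By \eqref{poho2}, $\la_2=\frac4p\la(\la-1)$ and $\la_1=\la-\la_2$ depend only on $\la$. For $r'\le|x|$ the average of $\log|x-\cdot|$ on $\partial B_{r'}\subset\R^4$ is $\log|x|+\frac{r'^2}{4|x|^2}$. Hence \eqref{eqI} gives
\begin{equation}\label{ode}
\frac{\rho_i'(t)}{\rho_i(t)}=n_i-4\la-4\sum_{j=1}^2\int_\R G(t-s)\rho_j(s)\,ds,\qquad G(\tau):=(1-e^{-2|\tau|})\,\mathrm{sgn}\,\tau .
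\end{equation}
The function $G$ is odd and strictly increasing. The right-hand side of \eqref{ode} tends to $n_i>0$ as $t\to-\infty$. It tends to $n_i-8\la$ as $t\to+\infty$, and this is negative by \eqref{nece}.

Let $t_i:(0,\la_i)\to\R$ be the inverse of $t\mapsto\int_{-\infty}^t\rho_i$, and let $P_i:=\rho_i\circ t_i=1/t_i'$. Then \eqref{ode} becomes
$$P_i'(m)=n_i-4\la-4\sum_j\int_0^{\la_j}G(\tau_{ij})\,dm',\qquad\tau_{ij}:=t_i(m)-t_j(m').$$
By the limits above, $P_i$ vanishes linearly at both endpoints, and $t_i$ diverges logarithmically there.

Let $\tilde u$ be a second radial normal solution with the same $\la$. We subtract the two equations, multiply by $t_i-\tilde t_i$, integrate by parts and sum over $i$. The boundary terms vanish, and we find
$$\sum_i\int_0^{\la_i}\frac{(P_i-\tilde P_i)^2}{P_i\tilde P_i}\,dm+2\sum_{i,j}\iint\big(G(\tau_{ij})-G(\tilde\tau_{ij})\big)(\tau_{ij}-\tilde\tau_{ij})\,dm\,dm'=0 .$$
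All terms are non-negative, so $\tau_{ij}=\tilde\tau_{ij}$. Thus $\tilde\rho_i=\rho_i(\cdot+c)$, with the same constant $c$ for $i=1,2$. Since $\rho_2/\rho_1=e^{pt}=\tilde\rho_2/\tilde\rho_1$, we get $c=0$ and $u=\tilde u$. \hfill$\square$

\section{Proof of Theorem \ref{thm6}}

We use a min-max scheme of the type developed in \cite{DM}, in a symmetric class. Set
$$\la:=\frac\Lambda\Ls,\qquad\la':=1+\frac p4-\la,\qquad\theta:=\la-\la',\qquad k:=\lfloor\la\rfloor .$$
The interval $(\la',\la)$ is centered at $\Lambda_{*,p}/\Ls$. So our assumptions say that
\begin{equation}\label{order}
1<\la'<k<\la<k+1,\qquad\text{and in particular}\qquad\la<k+\min\{1,\theta\}.
\end{equation}

We identify $S^4$ with $\R^4\cup\{\infty\}$ and denote the chordal distance by $\mathrm d$. The weight
$$h(x):=(1+|x|^p)(1+|x|^2)^{4-4\la}$$
satisfies $h(x/|x|^2)=|x|^{4(\theta-1)}h(x)$. The group $\mathbb Z_k$ acts on $\R^4=\mathbb C^2$ by multiplication with the $k$-th roots of unity. Let $\mathcal H$ be the space of invariant functions in $H^2(S^4)$ with average zero. For $w\in\mathcal H$ and $\rho>0$ set
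$$E(w):=\frac1{8\pi^2}\int_{S^4}wP_4w\,dV,\qquad J_\rho(w):=\frac{E(w)}{\rho}-\log\int_{S^4}he^{4w}dV,$$
and let $\nu_w$ be the probability measure proportional to $he^{4w}dV$. By symmetric criticality, a critical point of $J_\rho$ in $\mathcal H$ satisfies
\begin{equation}\label{green}
w(x)=-2\rho\int\log\mathrm d(x,x')\,d\nu_w(x')+c_0\rho,
\end{equation}
with $c_0$ an absolute constant. Then $w-\rho\log(1+|x|^2)$ is, up to an additive constant, a normal solution with
\begin{equation}\label{Krho}
K=(1+|x|^p)(1+|x|^2)^{4(\rho-\la)}
\end{equation}
and total curvature $\rho\Ls$. So we have to solve \eqref{green} with $\rho=\la$.

\subsection{The min-max structure}

Set $m_0(w):=\nu_w(\{|x|<\frac12\})$ and $m_\infty(w):=\nu_w(\{|x|>2\})$.

\begin{lem}\label{lemlow}
There is $C_0$ such that $J_\rho(w)\ge-C_0$ for all $\rho$ close to $\la$ in each of the following cases: (a) $m_0(w)=m_\infty(w)=\frac13$; (b) $w$ is radial and $m_0(w)+m_\infty(w)\le\frac23$.
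\end{lem}

\begin{proof}
We first find closed, pairwise disjoint sets $\Omega_0,\dots,\Omega_k$, taken from a fixed finite family, such that $\nu_w(\Omega_i)\ge\delta$ for a fixed $\delta>0$, and $\infty\notin\Omega_i$ for $i\ge1$. In case (b) we take sectors of the annulus $\{\frac12\le|x|\le2\}$. In case (a), one of the annuli $\{1\le|x|\le2\}$ and $\{\frac12\le|x|\le1\}$ has measure at least $\frac16$. Covering it with small balls, we obtain $\Omega_1,\dots,\Omega_k$ as the images of one ball under $\mathbb Z_k$. We then take $\Omega_0=\{|x|\le\frac12\}$ or $\Omega_0=\{|x|\ge2\}\cup\{\infty\}$, respectively.

Now we localize as in \cite{CL,DM}. Beckner's inequality \cite{Bec} gives
$$\log\int_{S^4}e^{4(v-\bar v)}dV\le E(v)+C\qquad\text{for }v\in H^2(S^4),$$
where $\bar v$ is the average of $v$. By \eqref{order} we can choose positive numbers $\vartheta_0<\min\{1,\theta\}$ and $\vartheta_1,\dots,\vartheta_k<1$ with sum $\Theta>\la$. Then $h\in L^{1/(1-\vartheta_i)}(\Omega_i)$.

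Let $\chi_i$ be cut-off functions with disjoint supports and $\chi_i=1$ on $\Omega_i$. Given $\ve>0$, write $w=w_1+w_2$, where $w_1$ is the projection onto the spherical harmonics of degree less than a large fixed number. The lower order norms of $w_2$ are then small with respect to $E(w)^{1/2}$, so that
$$\sum_iE(\chi_iw_2)\le(1+\ve)E(w),\qquad\|w_1\|_{L^\infty}+|\overline{\chi_iw_2}|\le CE(w)^{1/2}.$$
By the inequalities of H\"older and Beckner,
$$\vartheta_i\log\left(\delta\int_{S^4}he^{4w}dV\right)\le\vartheta_i\log\int_{\Omega_i}he^{4w}dV\le E(\chi_iw_2)+CE(w)^{1/2}+C .$$
Summing over $i$ gives $\Theta\log\int he^{4w}dV\le(1+2\ve)E(w)+C$. For small $\ve$ this proves the lemma.
\end{proof}

\begin{lem}\label{lemloop}
There is a continuous map $\Gamma_0:\partial[0,1]^2\to\{J_\la\le-C_0-2\}$ such that $m_0>m_\infty$ on the left side, $m_0<m_\infty$ on the right side, $\max\{m_0,m_\infty\}>\frac13$ on the bottom and $\min\{m_0,m_\infty\}<\frac13$ on the top.
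\end{lem}

\begin{proof}
Let $\phi$ be a bounded, compactly supported, invariant probability density on $\R^4$. Define $w_\phi\in\mathcal H$ by the right-hand side of \eqref{green}, with $\rho=\la$ and $\phi\,dx$ in place of $\nu_w$. Then $\nu_{w_\phi}$ is proportional to
$$W_\phi\,dx,\qquad W_\phi(x):=(1+|x|^p)\exp\left(-8\la\int\log|x-x'|\,\phi(x')dx'\right).$$
We have $E(w_\phi)=2\la\int w_\phi\phi\,dx$, and Jensen's inequality gives $J_\la(w_\phi)\le\F(\phi)+C$, where
$$\F(\phi):=\int\phi\log\frac{\phi}{1+|x|^p}\,dx+4\la\iint\log|x-x'|\,\phi(x)\phi(x')\,dx\,dx'.$$
We define $\Gamma_0$ through a loop of densities.

Write $\phi_s:=s^{-4}\phi(\cdot/s)$. Let $\phi^*$ be the uniform density on $\{\frac12<|x|<2\}$. For $0<\ve\le\ve_0$, with $\ve_0$ small, let $\phi^\ve$ be the uniform density on the $k$ balls of radius $\ve$ centered at the orbit of a unit vector. Let $\mathcal P_\ve$ be the path that goes linearly from $\phi^*$ to $\phi^{\ve_0}$ and then shrinks the radius to $\ve$. For $\phi\in\mathcal P_\ve$ and $s>0$ a direct computation gives
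\begin{equation}\label{F1}
\F(\phi_s)\le4\min\{(\la-1)\log s,-\la'\log s\}+C,\qquad\F(\phi^\ve_s)\le4\left(\frac\la k-1\right)\log\ve+C,
\end{equation}
with $C$ independent of $\ve$ and $s$. We first take $L$ large, and then $\ve$ small.

\emph{Left and right sides.} We use $\phi_{1/L}$ and $\phi_L$ respectively, with $\phi\in\mathcal P_\ve$. The energy is low by \eqref{F1}. We have $W_{\phi_s}\ge c(1+|x|^p)(s+|x|)^{-8\la}$ everywhere, and the reverse inequality, with another constant, outside $\{\frac s4<|x|<4s\}$. Hence, as $L\to\infty$, we get $m_0\to1$ on the left and $m_\infty\to1$ on the right, uniformly in $\ve$.

\emph{Bottom.} For $s\le1\le S$ and $0\le m\le\la$, the convexity of $\phi\log\phi$ gives
$$\F\left(\frac m\la\phi^*_s+\frac{\la-m}{\la}\phi^*_S\right)\le\frac4\la\Big(m(m-1)\log s+(\la-m)(m-\la')\log S\Big)+C .$$
Fix $m_*\in(1,\la')$ and let $(m,s,S)$ run along the polygonal path
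$$(\la,\tfrac1L,1)\to(m_*,\tfrac1L,1)\to(m_*,\tfrac1L,L)\to(m_*,1,L)\to(0,1,L).$$
This joins $\phi^*_{1/L}$ to $\phi^*_L$ through radial densities with $\F\le-c\log L+C$. For large $L$, Lemma \ref{lemlow}(b) forces $m_0+m_\infty>\frac23$ along this path.

\emph{Top.} We use $\phi^\ve_s$ with $\frac1L\le s\le L$, which has low energy by \eqref{F1}. The integral of $W_{\phi^\ve_s}$ is at least $c\ve^{4-8\la/k}\to\infty$. Its integral outside any fixed neighborhood of $\partial B_s$ stays bounded. So $\min\{m_0,m_\infty\}\to0$ as $\ve\to0$, uniformly in $s$.
\end{proof}

Let $\Gamma:[0,1]^2\to\mathcal H$ be any continuous extension of $\Gamma_0$. By the Poincar\'e--Miranda theorem, the two functions
$$m_\infty-m_0,\qquad(1-t_2)\max\{m_0,m_\infty\}+t_2\min\{m_0,m_\infty\}-\frac13,$$
evaluated at $\Gamma(t_1,t_2)$, have a common zero. There $m_0=m_\infty=\frac13$. For $\rho$ close to $\la$, Lemma \ref{lemlow}(a) therefore gives
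$$c(\rho):=\inf_\Gamma\max J_\rho\circ\Gamma\ge-C_0>\max J_\rho\circ\Gamma_0 .$$
The function $c(\rho)$ is monotone. By Struwe's monotonicity argument \cite{Str} (see also \cite{DM}), $J_\rho$ has a bounded Palais--Smale sequence whenever $c$ is differentiable at $\rho$. Such a sequence has a convergent subsequence, because $h\in L^s(S^4)$ for some $s>1$. We obtain solutions $w_j$ of \eqref{green} with $\rho=\rho_j\to\la$.

\subsection{Compactness}

Up to a subsequence, $\mu_j:=\rho_j\nu_{w_j}\rightharpoonup\mu$, where $\mu$ is an invariant measure of mass $\la$ on $S^4$.

\begin{lem}\label{lematoms}
An atom of $\mu$ has mass $1$ if it lies in $\R^4$, and mass $\theta$ if it lies at $\infty$.
\end{lem}

\begin{proof}
Let $m=\mu(\{x_0\})$, $x_0\in\R^4$. With $K_j$ given by \eqref{Krho}, identity \eqref{poho} reads
$$\int(\dv Z+Z\cdot\nabla\log K_j)\,d\mu_j=4\iint\frac{(Z(x)-Z(x'))\cdot(x-x')}{|x-x'|^2}d\mu_j\,d\mu_j .$$
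Take $Z=(x-x_0)\zeta(|x-x_0|/\ve)$, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Both integrands are bounded uniformly in $\ve$ and $j$. The first one is $4+O(\ve)$ in $B_\ve(x_0)$. The second one is $1$ if both points lie in $B_\ve(x_0)$, and it is $O(\sqrt\ve)$ if one of them lies outside $B_{\sqrt\ve}(x_0)$. Letting $j\to\infty$ and then $\ve\to0$, we get $m=m^2$.

At $\infty$ we argue in the coordinate $x/|x|^2$, in which $K_j$ is replaced by $|x|^{4(\theta-1)}K_j$. The identity remains valid, as one sees by also cutting off $Z$ near the origin. The first integrand is now $4\theta+O(\ve)$ in $B_\ve(0)$, so $\theta m=m^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm6} (completed)]
By \eqref{green} we have $w_j\ge-C$. By Jensen's inequality, $e^{4w_j}$ is bounded in $L^s_{loc}$ away from the atoms of $\mu$, for every $s<\infty$.

Suppose that $\mu$ has an atom $x_0$, of mass $m$. The $L^1$-limit $w$ of $w_j$ satisfies $w\ge-2m\log\mathrm d(\cdot,x_0)-C$. By Lemma \ref{lematoms}, $he^{4w}$ is not integrable near $x_0$. Fatou's lemma gives $\int he^{4w_j}dV\to\infty$, so $\mu$ is concentrated on its finitely many atoms. As $\la\notin\N$, one of them is $\infty$, and there are exactly $\la-\theta=\la'$ others. But an invariant subset of $\R^4$ has either at most one point or at least $k$ points. This contradicts \eqref{order}.

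Hence $\mu$ has no atoms, and the densities of $\mu_j$ are bounded in $L^s(S^4)$ for some $s>1$. By \eqref{green}, a subsequence of $w_j$ converges uniformly to a solution with $\rho=\la$. The corresponding normal solution of \eqref{eqp} violates \eqref{suffi}, so it is not radial by \cite{LW}.
\end{proof}

\section{Proof of Proposition \ref{propR}}\label{SecR}

We write $I=(\psi-\ell,\psi+\ell)$ with $\psi\ge0$, and
$$s=\tanh a,\quad z=\sech a,\qquad t=\tanh b,\quad w=\sech b .$$
We shall often use that for an interval $I$ with $\psi_I\ge0$,
\begin{equation}\label{dom}
\int_Ig(a)\tanh a\,da\ge0\qquad\text{for every even }g\ge0,
\end{equation}
with strict inequality if $\psi_I>0$ and $g>0$.

\medskip

\noindent\textbf{Step 1: the sum $R(I,J)+R(J,I)$.} Set $A:=H-\gamma zw$. Since $zw+|st|\le1$, we have $A>|st|$. Moreover
$$(\partial_a+\partial_b)\log D=(H-1)\frac{s+t}{A-st}=(H-1)\frac{s(A+t^2)+t(A+s^2)}{A^2-s^2t^2}.$$
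The integral of this function over $I\times J$ is $R(I,J)+R(J,I)$. The coefficients of $s$ and $t$ are positive and even in each variable. So the first claim in (a) follows from \eqref{dom}.

\medskip

\noindent\textbf{Step 2: reduction to $\gamma=-1$.} In both (a) and (b) we have $\psi_J\le\psi$. We show that $R(I,J)$ is then smallest for $\gamma=-1$. Set
$$E(a,b):=D(a,b)+\gamma=\cosh(a-b)+(H-1)\cosh a\cosh b,\qquad L(E):=\log\frac{E+1}{E-\gamma}.$$
The function $L$ is convex and non-increasing on $(1,\infty)$. With $a_1=\psi-\ell$ and $a_2=\psi+\ell$, we have to prove that
\begin{equation}\label{gamma}
\int_J\big[L(E(a_1,b))-L(E(a_2,b))\big]db\ge0 .
\end{equation}
For $b\le\psi$ the integrand is non-negative, because $|a_1-b|\le|a_2-b|$ and $|a_1|\le a_2$. If $b_+=\psi+\delta\in J$ with $\delta>0$, then also $b_-=\psi-\delta\in J$, and $|b_-|\le b_+$. The four numbers $E_{i\pm}:=E(a_i,b_\pm)$ satisfy
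$$E_{1-}\le\min\{E_{2-},E_{2+}\},\qquad E_{1-}+E_{1+}\le E_{2-}+E_{2+}.$$
By the monotonicity and the convexity of $L$,
$$L(E_{1-})+L(E_{1+})\ge L(E_{1-})+L(E_{2-}+E_{2+}-E_{1-})\ge L(E_{2-})+L(E_{2+}).$$
This proves \eqref{gamma}.

From now on $\gamma=-1$. Then
\begin{equation}\label{k1k2}
\partial_a\log D=\frac{Hs-t}{H+zw-st}=s\,k_1-t\,k_2,\qquad k_1:=1-\frac{z(Hw+z)}{T},\quad k_2:=\frac{z(Hz+w)}{T},
\end{equation}
where
$$T:=(H+zw)^2-s^2t^2=(Hw+z)^2+(H^2-1)t^2=(Hz+w)^2+(H^2-1)s^2 .$$
The functions $k_1$ and $k_2$ are even in each variable, and the last two expressions for $T$ give
\begin{equation}\label{kbounds}
k_1\ge\frac{Hw}{Hw+z},\qquad k_2\le\frac{z}{Hz+w}.
\end{equation}
We shall also use that $\rho_I(\delta):=\cosh\delta/\cosh\psi_I$ satisfies
\begin{equation}\label{pyth}
B_I^2+\rho_I(\delta)^2=m_I(\delta).
\end{equation}

\medskip

\noindent\textbf{Step 3: proof of (a).} By \eqref{kbounds}, $k_1\ge\frac{w}{z+w}$ and $k_2\le\frac{z}{z+w}$. Applying \eqref{dom} to $I$ and to $J$, we get
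$$R(I,J)\ge\int_J\int_I\frac{sw-tz}{z+w}\,da\,db=\int_J\int_I\tanh\frac{a-b}{2}\,da\,db .$$
Let $\Delta:=\psi_I-\psi_J\ge0$. The average of the last integrand over the four points $(\psi_I\pm\delta,\psi_J\pm\delta')$ is
\begin{align*}
\frac12\sum_\pm\frac{\sinh\Delta}{\cosh\Delta+\cosh(\delta\pm\delta')}&\ge\frac{\sinh\Delta}{\cosh\Delta+\cosh\delta\cosh\delta'}\\
&=\frac{B_I-B_J}{1-B_IB_J+\rho_I(\delta)\rho_J(\delta')}\ge\frac{B_I-B_J}{2m_I(\delta)m_J(\delta')}.
\end{align*}
In the last step we used \eqref{pyth} and $m_I,m_J\ge1$. Integrating in $\delta$ and $\delta'$ completes the proof of (a).

\medskip

\noindent\textbf{Step 4: proof of (b).} Set $F(b):=\int_I\partial_a\log D\,da$, so that $R(I,J)=\int_JF\,db$. We estimate $F$ in two ways. By \eqref{k1k2}, \eqref{kbounds}, \eqref{dom} and \eqref{qbounds},
\begin{equation}\label{Feven}
\frac{F(b)+F(-b)}2=\int_Is\,k_1\,da\ge\frac{Hq_IB_I}{H+1}\sech b\qquad\text{for every }b .
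\end{equation}

For the second estimate we use the identity
$$D(\psi+\delta,b)\,D(\psi-\delta,b)=\big(E(\psi,b)+\cosh\delta\big)^2+(H^2-1)\cosh^2b\,\sinh^2\delta .$$
Take its logarithmic derivative in $\psi$. We find that the average of $\partial_a\log D$ over the two points $a=\psi\pm\delta$ equals
$$\frac{HB_I-t}{Y+(H^2-1)(m-1)/Y},\qquad\text{where }Y:=H-B_It+\rho_I(\delta)w,\quad m:=m_I(\delta).$$
If $b\le0$, the numerator is non-negative, and $H\le Y\le H+\sqrt m$ by \eqref{pyth}. The denominator is then at most $H+\sqrt m+H(m-1)\le(H+1)m$. Integrating in $\delta$ we obtain
\begin{equation}\label{Fneg}
F(b)\ge q_I\frac{HB_I-\tanh b}{H+1}\qquad\text{for }b\le0 .
\end{equation}

Now split $J$ into $J_0:=J\cap(-J)$ and $J_1:=J\setminus J_0\subset(-\infty,0]$. We use \eqref{Feven} on $J_0$ and \eqref{Fneg} on $J_1$. Since $\int_{J_1}\tanh b\,db=q_JB_J$, this gives
$$R(I,J)\ge\frac{Hq_IB_I}{H+1}\left(\int_{J_0}\sech b\,db+|J_1|\right)-\frac{q_Iq_JB_J}{H+1}.$$
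It remains to check that the bracket is at least $q_J$. If $J_0=\emptyset$, this is the bound $q_J\le|J|$. Otherwise $J_0=(-c,c)$, $|J_1|=2|\psi_J|$, and $J$ has half-length $|\psi_J|+c$. For $b\ge0$ we have $\sinh(|\psi_J|+b)\ge\cosh\psi_J\sinh b$, so $m_J(|\psi_J|+b)\ge\cosh^2b$. Therefore
$$q_J\le2|\psi_J|+2\int_0^c\sech^2b\,db\le|J_1|+\int_{J_0}\sech b\,db .$$
This proves (b). \hfill$\square$

\begin{thebibliography}{99}
\small

\bibitem{Bec} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. \textbf{138} (1993).

\bibitem{Bia} G. Bianchi, \emph{Non-existence and symmetry of solutions to the scalar curvature equation}, Comm. Partial Differential Equations \textbf{21} (1996).

\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991).

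\bibitem{Bro} F. Brock, \emph{Continuous Steiner-symmetrization}, Math. Nachr. \textbf{172} (1995).

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone, Y. Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. \textbf{218} (2019).

\bibitem{CK} S. Chanillo, M. K.-H. Kiessling, \emph{Surfaces with prescribed Gauss curvature}, Duke Math. J. \textbf{105} (2000).

\bibitem{CL} W. Chen, C. Li, \emph{Prescribing Gaussian curvatures on surfaces with conical singularities}, J. Geom. Anal. \textbf{1} (1991).

\bibitem{DM} Z. Djadli, A. Malchiodi, \emph{Existence of conformal metrics with constant $Q$-curvature}, Ann. of Math. \textbf{168} (2008).

\bibitem{GH} M. Ghosh, A. Hyder, \emph{Bol's type inequality for singular metrics and its application to prescribing $Q$-curvature problems}, arXiv:2512.24828.

\bibitem{GHL} C. Gui, Y. Hu, T. Li, J. Wei, Z. Xie, Z. Ye, \emph{Rigidity of a $Q$-curvature-type problem on $\mathbb S^N$ in every dimension $N\ge3$}, arXiv:2610.11338.

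\bibitem{GLWY} C. Gui, T. Li, J. Wei, Z. Ye, \emph{A positive answer to the generalized Chang--Yang conjecture on $\mathbb S^N$}, arXiv:2608.13497.

\bibitem{GM} C. Gui, A. Moradifam, \emph{The sphere covering inequality and its applications}, Invent. Math. \textbf{214} (2018).

\bibitem{HM} A. Hyder, L. Martinazzi, \emph{Normal conformal metrics on $\R^4$ with $Q$-curvature having power-like growth}, J. Differential Equations \textbf{301} (2021), arXiv:2010.08987.

\bibitem{LLWY} H. Li, T. Li, J. Wei, W. Yang, \emph{Uniqueness and symmetry breaking for singular $Q$-curvature equations in $\R^n$}, arXiv:2610.11056.

\bibitem{LW} M. Li, J. Wei, \emph{Higher order Bol's inequality and its applications}, arXiv:2308.11388.

\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. \textbf{73} (1998).

\bibitem{McC} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997).

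\bibitem{Str} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. \textbf{160} (1988).

\bibitem{WY} J. Wei, S. Yan, \emph{Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$}, J. Funct. Anal. \textbf{258} (2010).

\bibitem{Weth} T. Weth, \emph{Symmetry of solutions to variational problems for nonlinear elliptic equations via reflection methods}, Jahresber. Dtsch. Math.-Ver. \textbf{112} (2010).

\bibitem{Xu} X. Xu, \emph{Uniqueness and non-existence theorems for conformally invariant equations}, J. Funct. Anal. \textbf{222} (2005).

\end{thebibliography}

\end{document}
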